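\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bf\Large Superstability and Quantum Statistics:\\
A Sharp Ruelle Bound for Bose and Fermi Gases
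\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 82B10; Secondary 81V70, 82B21, 35J10.
\endgraf
{\it Key words and phrases}. Ruelle bound, superstable interaction,
reduced density matrix, Bose gas, Fermi gas, thermodynamic limit.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
We consider continuum Bose and Fermi gases with a superstable, lower
regular interaction in a bounded open set $\Omega\subset\R^d$, $d\ge1$.
Let $n_z(X)$ be the number of points of $X=(x_1,\dots,x_k)$ in the unit
cube centered at $z\in\Z^d$. We prove that, at every chemical potential,
the correlation functions satisfy
\begin{align*}
\rho^{(k)}(X)\le\xi^k\exp\Big(-c\sum_{z\in\Z^d}n_z(X)^{3/2}\Big),
\end{align*}
so that the kernels of the reduced density matrices are bounded by
$\xi^k$. The constants do not depend on $k$ or $\Omega$, and they are
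uniform down to and including zero temperature. This extends Ruelle's
1970 bound for classical gases to both quantum statistics, under his
original hypotheses. Hard cores, attractive tails, and many-body forces
are allowed. The exponent $3/2$, which replaces the classical exponent
$2$, is sharp for bosons in every dimension $d\ge2$. As applications, we
obtain the same bound for canonical Gibbs states and $N$-particle ground
states, estimates for local particle numbers and condensate wave
functions, and infinite-volume limits with bounded reduced density
matrices.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Particles that repel one another at short distances should not pile up
anywhere, however large the container and however high the chemical
potential. For a classical gas this is the content of Ruelle's bound
\cite{Ruelle}: the $k$-point correlation function is at most $\xi^k$,
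with $\xi$ independent of the volume. It is the basic a priori estimate
for continuous systems outside the range of convergent expansions. A
quantum gas is harder to control. In the Feynman--Kac representation, the
path of a boson may belong to an exchange cycle of any length, and the
paths of fermions carry signs. Does Ruelle's bound nevertheless hold for
Bose and Fermi gases at every activity, and does it persist in the ground
state?

We show that both answers are affirmative. Throughout,
$\Omega\subset\R^d$ is a bounded open set, on whose boundary nothing is
assumed, and the particles are spinless. We write $\cH_N(\Omega)$ for the
symmetric (Bose) or the antisymmetric (Fermi) subspace of
$L^2(\Omega^N)$, with $\cH_0(\Omega):=\mathbb C$, and
$\cF(\Omega):=\bigoplus_{N\ge0}\cH_N(\Omega)$ for the Fock space. A
statement in which the statistics is not named applies to both.

\subsection{Superstable interactions and reduced density matrices}

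A \emph{configuration} is a finite tuple $X=(x_1,\dots,x_k)$ of points of
$\R^d$. Its length is $\#X$, and $(X,X')$ is the concatenation of $X$ and
$X'$. For $z\in\Z^d$, let $Q_z:=z+[-\frac12,\frac12)^d$ and
$n_z(X):=\#\{i:x_i\in Q_z\}$. An \emph{interaction} is a symmetric Borel
function $U$ of the configuration, with values in $(-\infty,\infty]$ and
$U(\emptyset)=0$. It is \emph{superstable} if, for some $A>0$, $B\ge0$,
and $p\ge2$,
\begin{align}\label{eq:SS}
U(X)\ge\sum_{z\in\Z^d}\big[A\,n_z(X)^p-B\,n_z(X)\big],
\end{align}
and \emph{lower regular} if, for some even summable
$\varphi:\Z^d\to[0,\infty)$,
\begin{align}\label{eq:LR}
U(X,X')\ge U(X)+U(X')-\sum_{z,z'\in\Z^d}\varphi(z-z')\,n_z(X)\,n_{z'}(X').
\end{align}
The hypotheses of \cite{Ruelle} correspond to $p=2$, and larger values of
$p$ describe strongly repulsive cores. The main examples are the
\emph{pair interactions} $U(X)=\sum_{i<j}w(x_i-x_j)$ with $w$ even. They
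include hard spheres, the Lennard-Jones potential in $\R^3$, and every
continuous $w\ge0$ with $w(0)>0$. Translation invariance is not required,
so any external potential that is bounded below may be added.

Let $H_N$ be the self-adjoint operator of the closed form
\begin{align}\label{eq:form}
\cE(\Psi):=\int_{\Omega^N}\big(|\nabla\Psi|^2+U|\Psi|^2\big),
\end{align}
defined on those $\Psi\in\cH_N(\Omega)\cap H_0^1(\Omega^N)$ for which the
integral is finite. If this domain is not dense, as happens for hard
cores, then $H_N$ acts in its closure and $e^{-\beta H_N}$ is extended by
zero. For $\mu\in\R$, let $\mathbb H:=\bigoplus_{N\ge0}(H_N-\mu N)$. The
\emph{equilibrium state} at inverse temperature $\beta\in(0,\infty)$ is
\begin{align*}
\Gamma:=\frac{e^{-\beta\mathbb H}}{Z(\Omega)},
\quad\text{where}\quad Z(\Omega):=\Tr e^{-\beta\mathbb H}.
\end{align*}
An equilibrium state at $\beta=\infty$ is the projection onto any
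normalized ground state of $\mathbb H$ with a definite particle number.
Uniqueness is not assumed.

In either case $\Gamma=\sum_j\lambda_j|\Psi_j\rangle\langle\Psi_j|$ with
orthonormal eigenfunctions $\Psi_j\in\cH_{N_j}(\Omega)$, which we extend
by zero. For $k\in\N$ and $X,Y\in\R^{dk}$, the \emph{reduced density
matrix} and the \emph{correlation function} are
\begin{align*}
\gamma^{(k)}(X,Y):=\sum_{j:\,N_j\ge k}\frac{\lambda_j\,N_j!}{(N_j-k)!}
\int_{\Omega^{N_j-k}}\Psi_j(X,\omega)\overline{\Psi_j(Y,\omega)}\dd\omega
\quad\text{and}\quad
\rho^{(k)}(X):=\gamma^{(k)}(X,X).
\end{align*}
We write $\mathbb P_\Omega$ and $\mathbb E_\Omega$ for the law of the
particle positions in the state $\Gamma$ and for its expectation.

\subsection{The pointwise bound and its sharpness}

Our main result needs no smallness condition and no upper bound on the
interaction.

\begin{theorem}\label{thm:main}
Let $d\in\N$, let $U$ satisfy \eqref{eq:SS} and \eqref{eq:LR}, and let
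$\mu\in\R$, $\beta_0\in(0,\infty)$, and $\alpha:=\frac{p+1}2$. There exist
$\xi,c\in(0,\infty)$, depending only on $d$, $p$, $A$, $B$, $\varphi$,
$\mu$, and $\beta_0$, with the following property. For every bounded open
set $\Omega$, every equilibrium state with $\beta\in[\beta_0,\infty]$, and
every $k\in\N$,
\begin{align}\label{eq:main}
\rho^{(k)}(X)\le\xi^k\exp\Big(-c\sum_{z\in\Z^d}n_z(X)^{\alpha}\Big)
\quad\text{for almost every }X.
\end{align}
In particular, $|\gamma^{(k)}(X,Y)|\le\xi^k$ for almost every $(X,Y)$.
\end{theorem}

For $p=2$ we have $\alpha=\frac32$, whereas in a classical gas the
probability of finding $m$ particles in a unit cube is at most
$Ce^{-cm^2}$ \cite{Ruelle}. The second theorem shows that this difference
is real.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $\beta\in(0,\infty)$, and $\mu\in\R$. Consider bosons with a
superstable pair interaction whose potential $w$ is bounded and has
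compact support. There exist $C,c\in(0,\infty)$ such that, for every
integer $m\ge2$ and every bounded open set
$\Omega\supset B(0,Cm^{1/(d+2)})$,
\begin{align*}
Ce^{-cm^{3/2}}\ge\mathbb P_\Omega(n_0=m)\ge
\begin{cases}
e^{-Cm^{3/2}},&d\ge3,\\
e^{-Cm^{3/2}\log m},&d=2.
\end{cases}
\end{align*}
Consequently, for these gases \eqref{eq:main} is false with any exponent
$\alpha>\frac32$.
\end{theorem}

The mechanism is simple. A cluster of $m$ particles has energy of order
$m^2$, but it can disperse within an imaginary time of order $m^{-1/2}$.
The kinetic and the potential action of this motion are both of order
$m^{3/2}$.

\subsection{Fixed particle number, local fluctuations, and infinite volume}

The proof of Theorem~\ref{thm:main} also gives the bound at fixed particle
number. For $r>0$, let $\Omega_r:=\{y:B(y,r)\subset\Omega\}$.

\begin{theorem}\label{thm:canonical}
Let $U$ be a pair interaction satisfying \eqref{eq:SS} and \eqref{eq:LR},
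let $\beta_0,r\in(0,\infty)$, and assume that
$\int_{|x|\ge r}w_+(x)\dd x<\infty$. There exist $\xi,c\in(0,\infty)$,
depending only on $d$, $p$, $w$, $r$, and $\beta_0$, such that, whenever
$N\in\N$ and
\begin{align}\label{eq:density}
8N\,|B(0,3r)|\le|\Omega_r|,
\end{align}
the bound \eqref{eq:main} holds for the state
$e^{-\beta H_N}/\Tr e^{-\beta H_N}$ with any $\beta\in[\beta_0,\infty)$,
and for every normalized ground state of $H_N$.
\end{theorem}

If $w_+$ is integrable outside every neighborhood of the origin, then $r$
can be taken as small as we wish, and \eqref{eq:density} covers large cubes
at any prescribed density. For example, the ground state density of $N$
Lennard-Jones bosons or fermions in a cube of volume proportional to $N$ is
bounded pointwise, uniformly in $N$. For hard cores, \eqref{eq:density}
restricts the density. Theorem~\ref{thm:main} has no such restriction.

Section~\ref{sec:consequences} contains three further consequences. First,
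for every finite $\Sigma\subset\Z^d$,
\begin{align*}
\mathbb E_\Omega\exp\Big(c\sum_{z\in\Sigma}n_z^\alpha\Big)\le e^{\xi\#\Sigma}.
\end{align*}
Second, a normalized eigenfunction of $\gamma^{(1)}$ with eigenvalue $N_0$
is bounded by $\sqrt{\xi/N_0}$, so a condensate is necessarily spread out.
Third, along subsequences of any sequence of containers, all the reduced
density matrices converge to kernels that obey Ruelle's bound.

\subsection{Earlier work and outline of the proof}

Ginibre \cite{Ginibre65,Ginibre71} bounded the reduced density matrices of
quantum gases at small activity, by combining the Feynman--Kac formula with
the Kirkwood--Salsburg equations. Recent results based on cluster
expansions, also under smallness conditions, can be found in
\cite{FKSS,GSS}. For bosons with $w\ge0$ and $\mu<0$, the kernels are
dominated by those of the ideal gas; see \cite[Section~6.3.3]{BR}.
Fr\"ohlich and Park \cite{FP} used correlation inequalities to obtain
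bounds for charge-symmetric systems with potentials of positive type.

At arbitrary activity, Esposito, Nicol\`o, and Pulvirenti \cite{ENP}
carried Ruelle's estimates over to Maxwell--Boltzmann statistics, where
there is no exchange. The closest results that include exchange are those
of Park \cite{Park84,Park85}. He bounded exponential moments of local
number operators at positive temperature and deduced the existence of
limiting Green's functions; see also the account in \cite{DLL}, where
lattice bosons are treated. More recently, Bellot, Dereudre, and Ma\"ida
\cite{BDM} constructed an infinite-volume path measure for the superstable
Bose gas at any activity, using entropy bounds. Estimates of these two
kinds concern averaged quantities and do not control the kernels
pointwise. To our knowledge, the bound $|\gamma^{(k)}|\le\xi^k$ for
general superstable interactions at large activity has remained open for
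both statistics. We are also not aware of an earlier version that is
uniform as $\beta\to\infty$, or of a determination of the optimal exponent.

The proof of Theorem~\ref{thm:main} does not use path integrals, which is
why it applies to both statistics at once. We mark $k$ particles and tilt
the equilibrium state by a heat kernel of time $t$ in their coordinates.
The free energy of the tilted state is then estimated in two ways. The
upper bound comes from the eigenvalue equation and a trace inequality. The
lower bound comes from superstability, after the marked particles and their
neighbors have been removed. A Hardy-type inequality turns the difference
of the kinetic terms into a derivative in $t$. The result is a differential
inequality for the logarithm of a Gaussian average of $\rho^{(k)}$. Its
right side is integrable at $t=0$, so it can be followed down to a single
point.

Several ingredients are borrowed. Removing the particles of a region and
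comparing partition functions is the strategy of \cite{Ruelle}. We
implement it with the localization in Fock space of \cite{DG,Lewin}. Slowly
varying weights for local energies appear in the work of Fritz and
Dobrushin \cite{FD}, and ours is built by the iteration of Rubio de Francia
\cite{RdF}. Lemma~\ref{lem:agmon} is the standard identity behind Agmon's
estimates \cite{Agmon}, and Lemma~\ref{lem:tilt} is a logarithmic trace
inequality of the type studied by Hiai and Petz \cite{HP}. For atomic
ground states, differential inequalities for the density go back to M. and
T. Hoffmann-Ostenhof \cite{HO}.

Section~\ref{sec:prelim} collects trace inequalities and a truncation
argument. Section~\ref{sec:tilt} proves the upper bound for tilted states.
Section~\ref{sec:proof} proves the lower bound and
Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:sharp}, and Theorem~\ref{thm:canonical} in
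Section~\ref{sec:consequences}.

\subsection{Notation}

We let $\N:=\{1,2,\dots\}$ and $s_+:=\max\{s,0\}$. The open ball with
center $x$ and radius $r$ is $B(x,r)$, and $|E|$ is the Lebesgue measure of
$E$. For $\Lambda\subset\Z^d$, we set $Q_\Lambda:=\bigcup_{z\in\Lambda}Q_z$
and $\Lambda^+:=\Lambda+\{-1,0,1\}^d$. On a Fock space, $T$ is the
Dirichlet kinetic energy and $\mathcal N$ is the number operator. Functions
of the configuration are identified with multiplication operators.

A \emph{state} is a nonnegative operator $\sigma$ of trace one, and
$\cS(\sigma):=-\Tr(\sigma\log\sigma)$ is its entropy. If
$\sigma=\sum_j|v_j\rangle\langle v_j|$ and $K$ is bounded below, then
$\langle K\rangle_\sigma:=\sum_j\langle v_j,Kv_j\rangle$, in the sense of
forms. This number does not depend on the decomposition, and the $v_j$ need
not be orthogonal. Unless we say otherwise, $C$ denotes a constant that may
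change at each occurrence and depends only on the parameters listed in
Theorem~\ref{thm:main}.

\section{Trace inequalities and truncated Hamiltonians}\label{sec:prelim}

In this section, we state the general facts that we need and introduce a
cutoff on the number of particles.

\subsection{Trace inequalities}

The first assertion below is the Gibbs variational principle \cite{Wehrl}.
The second is the Golden--Thompson inequality
\cite[Chapter~8]{SimonTrace}, and the third is the Lieb--Thirring trace
inequality \cite{LT,Araki}.

\begin{lemma}\label{lem:trace}
Let $\beta\in(0,\infty)$.
\begin{itemize}
\item[\rm(i)] Let $K$ be self-adjoint with $\Tr e^{-sK}<\infty$ for all
$s>0$. If $\sigma$ is a state with $\langle K\rangle_\sigma<\infty$, then
$\cS(\sigma)<\infty$ and
\begin{align*}
\langle K\rangle_\sigma-\beta^{-1}\cS(\sigma)\ge-\beta^{-1}\log\Tr e^{-\beta K},
\end{align*}
with equality for $\sigma=e^{-\beta K}/\Tr e^{-\beta K}$.
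\item[\rm(ii)] Let $K_1$ and $K_2$ be self-adjoint and bounded below, and
let $K_1+K_2$ be self-adjoint on the intersection of their domains. Then
$\Tr e^{-\beta(K_1+K_2)}\le
\Tr(e^{-\beta K_1/2}e^{-\beta K_2}e^{-\beta K_1/2})$.
\item[\rm(iii)] If $\cB\ge0$ is bounded, $\Gamma$ is a state, and $r\ge1$,
then $\Tr(\cB^{1/2}\Gamma\cB^{1/2})^r\le\Tr(\cB^r\Gamma^r)$.
\end{itemize}
\end{lemma}

The Dirichlet eigenvalues $e_i$ of a bounded open set $O\subset\R^d$
satisfy $\sum_ie^{-\beta e_i}\le(4\pi\beta)^{-d/2}|O|$. Since
$\log(1+x)\le-\log(1-x)\le\frac x{1-x}$ for $x\in[0,1)$, the ideal gas of
either statistics satisfies
\begin{align}\label{eq:ideal}
\log\Tr_{\cF(O)}e^{-\beta(T+\mathcal N)}
\le\frac{|O|}{(4\pi\beta)^{d/2}(e^\beta-1)}.
\end{align}
Moreover, $\Omega$ meets finitely many cubes, so \eqref{eq:SS} gives
$U\ge A_\Omega N^2-BN$ on $\Omega^N$ with some $A_\Omega>0$. Hence
$Z(\Omega)<\infty$ for all $\beta$ and $\mu$, and $\mathbb H$ has ground
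states.

\subsection{Truncation}

The interaction $U(X)-\mu\#X$ satisfies \eqref{eq:SS} and \eqref{eq:LR}
with $B+\mu_+$ in place of $B$. \emph{Until the end of
Section~\ref{sec:proof} we therefore absorb the chemical potential in $U$
and take $\mu=0$.} The two hypotheses enter only through their combination
\begin{align}\label{eq:H}
U(X,X')\ge U(X')+\sum_z\big[A\,n_z(X)^p-B\,n_z(X)\big]
-\sum_{z,z'}\varphi(z-z')\,n_z(X)\,n_{z'}(X').
\end{align}

For $M\ge0$, let $\cF_M(\Omega):=\bigoplus_{N\le M}\cH_N(\Omega)$, let
$\mathbb H_M$ be the restriction of $\mathbb H$ to this space, and set
\begin{align*}
Z_M(\Omega):=\Tr e^{-\beta\mathbb H_M},\quad
F_\beta:=-\beta^{-1}\log Z_M(\Omega),\quad\text{and}\quad
F_\infty:=\lim_{\beta\to\infty}F_\beta=\min\operatorname{spec}\mathbb H_M.
\end{align*}
By the min--max principle, $Z_M(\Omega)$ increases with $\Omega$; we let
$Z_M(\emptyset):=1$. Equilibrium states of $\mathbb H_M$ and their
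correlation functions are defined in the same way as for $\mathbb H$. The
constants $C$ will never depend on $M$.

\begin{lemma}\label{lem:trunc}
Let $M\in\N$ and $U^\ell(X):=\min\{U(X),\ell\,\#X\}$, where $\ell\ge AM^p$.
\begin{itemize}
\item[\rm(i)] On configurations of length at most $M$, the interaction
$U^\ell$ is bounded and satisfies \eqref{eq:H}.
\item[\rm(ii)] For $\beta<\infty$, the partition function $Z_M(\Omega)$ of
$U^\ell$ tends to that of $U$ as $\ell\to\infty$.
\item[\rm(iii)] For every equilibrium state of $\mathbb H_M$ and every $k$,
we have $\rho^{(k)}\in L^\infty(\R^{dk})$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $-BM\le U^\ell\le\ell M$. In \eqref{eq:H} we may assume that
$X\ne\emptyset$. If $U^\ell(X,X')=U(X,X')$, we use \eqref{eq:H} for $U$ and
$U(X')\ge U^\ell(X')$. Otherwise,
\begin{align*}
U^\ell(X,X')=\ell\,\#X'+\ell\,\#X\ge U^\ell(X')+AM^p
\ge U^\ell(X')+A\sum_zn_z(X)^p.
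\end{align*}
This proves (i).

Let $\mathbb H_M^\ell$ be the Hamiltonian of $U^\ell$. By the monotone
convergence theorem for forms \cite{SimonForms}, which allows a limit that
is not densely defined, $(\mathbb H^\ell_M+BM+1)^{-1}$ decreases strongly
to $(\mathbb H_M+BM+1)^{-1}$, extended by zero. These operators are
compact, so the monotone convergence holds in norm. Hence the eigenvalues
converge, and (ii) follows by dominated convergence.

The Trotter formula gives
$|e^{-s\mathbb H_M^\ell}\Psi|\le e^{sBM}e^{s\Delta}|\Psi|$ in each sector,
and this inequality passes to the limit. Thus a normalized eigenfunction
$\Psi_j$ of $\mathbb H_M$ with eigenvalue $E_j$ satisfies
$\|\Psi_j\|_\infty\le C_{s,M}e^{sE_j}$. This proves (iii) for
$\beta=\infty$. For $\beta<\infty$ we take $s=\beta/4$ and obtain
$\sum_je^{-\beta E_j}\|\Psi_j\|_\infty^2<\infty$, which gives (iii) because
$\Omega$ is bounded.
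\end{proof}

\section{A tilting principle for equilibrium states}\label{sec:tilt}

In this section, we bound from above the free energy of a state obtained by
tilting an equilibrium state. We begin with an abstract estimate.

\begin{lemma}\label{lem:tilt}
Let $H$ be a self-adjoint operator in a closed subspace of a Hilbert space,
with $\Tr e^{-sH}<\infty$ for all $s>0$. Denote its eigenvalues by $E_j$
and its orthonormal eigenvectors by $\Psi_j$. Let $\beta\in(0,\infty)$,
$F:=-\beta^{-1}\log\Tr e^{-\beta H}$, $\lambda_j:=e^{\beta(F-E_j)}$, and
$\Gamma:=\sum_j\lambda_j|\Psi_j\rangle\langle\Psi_j|$. Let $\cA$ be a
bounded operator into another Hilbert space such that $\cB:=\cA^*\cA$
satisfies $\Tr(\cB\Gamma)=1$. Then $\sigma:=\cA\Gamma\cA^*$ is a state, and
\begin{align*}
\sum_j\lambda_jE_j\|\cA\Psi_j\|^2-\beta^{-1}\cS(\sigma)
\le F+\beta^{-1}\Tr(\Gamma\,\cB\log\cB).
\end{align*}
\end{lemma}

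\begin{proof}
By the polar decomposition of $\cA$, the operators $\sigma$ and
$\cB^{1/2}\Gamma\cB^{1/2}$ have the same nonzero eigenvalues. Let
\begin{align*}
q(r):=\Tr(\cB^r\Gamma^r)=\sum_j\lambda_j^r\langle\Psi_j,\cB^r\Psi_j\rangle.
\end{align*}
Then $q(1)=1$. The series can be differentiated term by term near $r=1$,
because $\cB$ is bounded and $\sum_j\lambda_j^r<\infty$ for every $r>0$.
For $r>1$ and $x\in[0,1]$ we have $x-x^r\le-(r-1)x\log x$. Together with
Lemma~\ref{lem:trace}(iii), this gives
\begin{align*}
\cS(\sigma)\ge\frac{1-\Tr\sigma^r}{r-1}\ge\frac{q(1)-q(r)}{r-1}.
\end{align*}
Letting $r$ decrease to $1$, we obtain
\begin{align*}
\cS(\sigma)\ge-q'(1)
=-\sum_j\lambda_j\log\lambda_j\,\|\cA\Psi_j\|^2-\Tr(\Gamma\,\cB\log\cB).
\end{align*}
It remains to insert $-\log\lambda_j=\beta(E_j-F)$.
\end{proof}

In the next lemma, the form \eqref{eq:form} is also applied to functions
without symmetry.

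\begin{lemma}\label{lem:agmon}
Let $H_N\Psi=E\Psi$, and let $f$ be a real Lipschitz function on
$\R^{dN}$, not necessarily symmetric. Then
\begin{align*}
\cE(f\Psi)=E\|f\Psi\|^2+\int_{\Omega^N}|\nabla f|^2|\Psi|^2.
\end{align*}
\end{lemma}

\begin{proof}
The sesquilinear form $\cE$ is invariant under permutations. Hence
$\cE(\Psi',\Psi)$ and $\langle\Psi',\Psi\rangle$ do not change when $\Psi'$
is replaced by its projection onto $\cH_N(\Omega)$. It follows that
$\cE(\Psi',\Psi)=E\langle\Psi',\Psi\rangle$ for every
$\Psi'\in H_0^1(\Omega^N)$ of finite energy. We take $\Psi'=f^2\Psi$ and use
$|\nabla(f\Psi)|^2=\operatorname{Re}[\nabla(f^2\overline\Psi)\cdot\nabla\Psi]
+|\nabla f|^2|\Psi|^2$.
\end{proof}

We now mark $k$ particles, where $1\le k\le M$. A vector in
\begin{align*}
\mathcal K:=L^2(\Omega^k)\otimes\cF_{M-k}(\Omega)
\end{align*}
is a function of the marked positions $X$ and of the remaining
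configuration $\omega$. On $\mathcal K$, the operator $-\Delta_X$ carries
Dirichlet conditions, $T$ acts on $\omega$, and a function of the
configuration, such as $U$, is evaluated at $(X,\omega)$. A state $\sigma$
on $\mathcal K$ has \emph{finite energy} if
$\langle-\Delta_X+T+U\rangle_\sigma<\infty$.

Let $\Gamma$ be an equilibrium state of $\mathbb H_M$ for which
$\rho^{(k)}$ does not vanish almost everywhere. Given a smooth positive
function $f$ on $\R^{dk}$, we set
\begin{align}\label{eq:ub}
u:=\int f^2\rho^{(k)}
\quad\text{and}\quad
b(x_1,\dots,x_N):=\sum_{i_1,\dots,i_k\ \mathrm{distinct}}
f(x_{i_1},\dots,x_{i_k})^2.
\end{align}
We define $\cA:\cF_M(\Omega)\to\mathcal K$ to be zero on the sectors with
$N<k$ and, for $\Psi\in\cH_N(\Omega)$ with $N\ge k$, by
\begin{align*}
(\cA\Psi)(X,\omega):=\Big[\frac{N!}{u\,(N-k)!}\Big]^{1/2}f(X)\,\Psi(X,\omega).
\end{align*}
For both statistics, the product $\overline{\Psi'}\Psi$ of two elements of
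$\cH_N(\Omega)$ is symmetric. Therefore $\cA^*\cA=b/u$, and
$\Tr(b\Gamma)=u$. We call $\sigma:=\cA\Gamma\cA^*$ the \emph{state tilted
by $f$}. If $h$ is a bounded function of $X$ and $\tilde h$ is a bounded
symmetric function of the whole configuration, then
\begin{align}\label{eq:marginals}
\langle h\rangle_\sigma=\frac1u\int hf^2\rho^{(k)}
\quad\text{and}\quad
\langle\tilde h\rangle_\sigma=\frac1u\Tr(b\tilde h\,\Gamma).
\end{align}
Since $\Omega$ is bounded, $\log b$ is a bounded operator on $\mathcal K$.

\begin{proposition}\label{prop:upper}
Let $\beta\in[\beta_0,\infty]$, with $\beta^{-1}:=0$ if $\beta=\infty$. The
state $\sigma$ tilted by $f$ has finite energy, and
\begin{align*}
\big\langle-\Delta_X-|\nabla\log f|^2+T+U\big\rangle_\sigma
-\beta^{-1}\cS(\sigma)
\le F_\beta+\beta_0^{-1}\big[\langle\log b\rangle_\sigma-\log u\big].
\end{align*}
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:agmon} to each $\Psi_j$ and summing, we find that
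\begin{align*}
\langle-\Delta_X+T+U\rangle_\sigma
=\sum_j\lambda_jE_j\|\cA\Psi_j\|^2
+\big\langle|\nabla\log f|^2\big\rangle_\sigma<\infty.
\end{align*}
Let $\cB=b/u$. By \eqref{eq:marginals} and the inequality $x\log x\ge x-1$,
\begin{align*}
\langle\log b\rangle_\sigma-\log u=\Tr(\Gamma\,\cB\log\cB)\ge0.
\end{align*}
For $\beta<\infty$, the claim now follows from Lemma~\ref{lem:tilt} and
$\beta^{-1}\le\beta_0^{-1}$. For $\beta=\infty$, the sum over $j$ has one
term, which equals $F_\infty$.
\end{proof}

\section{Frozen particles and the pointwise bound}\label{sec:proof}

In this section, we bound the free energy of a state on $\mathcal K$ from
below. We then compare this bound with Proposition~\ref{prop:upper} for a
Gaussian tilt and prove Theorem~\ref{thm:main}.

\subsection{A slowly varying weight}

The following weight allows us to handle an attractive tail that is merely
summable.

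\begin{lemma}\label{lem:weight}
Let $\psi:\Z^d\to[0,\infty)$ be even and summable, and let
$\varepsilon\in(0,1]$. There exists $C_0=C_0(d,\psi,\varepsilon)$ such
that, for every nonempty finite $\Sigma\subset\Z^d$, there is a function
$\chi:\Z^d\to(0,1]$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\chi=1$ on $\Sigma$, and $\sum_z\chi(z)\le C_0\#\Sigma$.
\item[\rm(ii)] $\sum_{s\in\Sigma}e^{-|z-s|}\le C_0\chi(z)$ for every $z$.
\item[\rm(iii)] $\sum_v\psi(v)|\chi(z+v)-\chi(z)|\le\varepsilon\chi(z)$ for
every $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R$ such that $\psi_2:=\psi\one_{\{|v|>R\}}$ satisfies
$\|\psi_2\|_1\le\varepsilon/8$. Then choose $\kappa\in(0,1]$ with
$\|\psi\|_1(e^{\kappa R}-1)\le\varepsilon/2$, and let
\begin{align*}
\chi_0:=\sum_{m=0}^\infty\Big(\frac4\varepsilon\Big)^m
\psi_2^{*m}*e^{-\kappa|\cdot|},
\end{align*}
where the term with $m=0$ is $e^{-\kappa|\cdot|}$. The series converges in
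$\ell^1$, and
\begin{align*}
\chi_0(z)\ge e^{-|z|},\qquad
\psi_2*\chi_0\le\frac\varepsilon4\chi_0,\qquad
e^{-\kappa|v|}\le\frac{\chi_0(z+v)}{\chi_0(z)}\le e^{\kappa|v|}.
\end{align*}
Treating $|v|\le R$ and $|v|>R$ separately, we obtain
\begin{align*}
\sum_v\psi(v)|\chi_0(z+v)-\chi_0(z)|
\le\frac\varepsilon2\chi_0(z)+(\psi_2*\chi_0)(z)+\|\psi_2\|_1\chi_0(z)
\le\varepsilon\chi_0(z).
\end{align*}
By the triangle inequality, $\tilde\chi:=\sum_{s\in\Sigma}\chi_0(\cdot-s)$
also satisfies (iii). So does $\chi:=\min\{1,\tilde\chi\}$, because
\begin{align*}
\frac{|\min\{1,y\}-\min\{1,x\}|}{\min\{1,x\}}\le\frac{|y-x|}x
\quad\text{for all }x,y>0.
\end{align*}
Finally, let $C_0:=\|\chi_0\|_1\ge1$. Then (i) is clear. Since
$\tilde\chi\le C_0$, we have $\tilde\chi\le C_0\chi$, which gives (ii).
\end{proof}

\subsection{The free energy in the presence of frozen particles}

For $s\in\Z^d$ and finite $\Sigma\subset\Z^d$, we measure the crowding of a
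configuration near $s$ and near $\Sigma$ by
\begin{align}\label{eq:G}
L_s:=\sum_{z\in\Z^d}e^{-|z-s|}n_z
\quad\text{and}\quad
G_\Sigma:=\sum_{s\in\Sigma}L_s^p.
\end{align}

\begin{proposition}\label{prop:frozen}
There exist $a,C\in(0,\infty)$, depending only on $d$, $p$, $A$, $B$,
$\varphi$, and $\beta_0$, such that the following holds. Assume that $U$ is
bounded and satisfies \eqref{eq:H} on configurations of length at most $M$.
Let $\beta\in[\beta_0,\infty)$, $0\le k\le M$, and $X\in\Omega^k$. Let
$\Sigma\subset\Z^d$ be nonempty and finite, with all points of $X$ in
$Q_\Sigma$. Then
\begin{align*}
\Tr_{\cF_{M-k}(\Omega)}
\exp\big(-\beta[T+U(X,\cdot)-aG_\Sigma(X,\cdot)]\big)
\le e^{C\beta\#\Sigma}\,Z_M\big(\Omega\setminus\overline{Q_\Sigma}\big).
\end{align*}
\end{proposition}

\begin{proof}
Write $\Omega':=\Omega\setminus\overline{Q_\Sigma}$ and
$n_z:=n_z(X,\omega)$. For a finite set $\Lambda\supset\Sigma$, let
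\begin{align*}
W_\Lambda(\omega):=A\sum_{z\in\Lambda}n_z^p-(B+24)\sum_{z\in\Lambda^+}n_z
-\sum_{z\in\Lambda^+,\ z'\notin\Lambda}\varphi(z-z')\,n_zn_{z'}.
\end{align*}

\emph{Step 1: removing the particles near $Q_\Lambda$.} We claim that
\begin{align}\label{eq:one-set}
\Tr_{\cF_{M-k}(\Omega)}e^{-\beta[T+U(X,\cdot)-W_\Lambda]}
\le e^{C\beta\#\Lambda}Z_M(\Omega').
\end{align}
Let
\begin{align*}
\vartheta(x):=\frac\pi2\min\big\{1,(3\dist(x,Q_\Lambda)-1)_+\big\},\qquad
\theta:=\cos\vartheta,\qquad\eta:=\sin\vartheta.
\end{align*}
Then $\theta$ has compact support in the open set
$O:=\{x:\dist(x,Q_\Lambda)<1\}\subset Q_{\Lambda^+}$, the function $\eta$
vanishes near $\overline{Q_\Lambda}$, and
$|\nabla\theta|^2+|\nabla\eta|^2\le23\,\one_O$. For
$\omega=(\omega_1,\dots,\omega_N)$ and $I\subset\{1,\dots,N\}$, let
$j_I(\omega):=\prod_{i\in I}\theta(\omega_i)\prod_{i\notin I}\eta(\omega_i)$.
Since $\sum_Ij_I^2=1$, every $\Psi\in H^1_0(\Omega^N)$ satisfies
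\begin{align}\label{eq:IMS}
\sum_I|\nabla(j_I\Psi)|^2=|\nabla\Psi|^2+\sum_I|\nabla j_I|^2|\Psi|^2
\le|\nabla\Psi|^2+23\sum_{z\in\Lambda^+}n_z|\Psi|^2.
\end{align}
Where $j_I\ne0$, the configuration $(X,\omega_I)$ lies in $Q_{\Lambda^+}$
and $\omega_{I^c}$ avoids $Q_\Lambda$. Applying \eqref{eq:H} to these two
configurations and using $\#I\le\sum_{z\in\Lambda^+}n_z$, we obtain there
\begin{align}\label{eq:split}
U(X,\omega)-W_\Lambda(\omega)\ge U(\omega_{I^c})+\#I+23\sum_{z\in\Lambda^+}n_z.
\end{align}

Define $J:\cF_{M-k}(\Omega)\to\cF(O)\otimes\cF_M(\Omega')$ as follows. For
$\Psi\in\cH_N(\Omega)$ and $0\le m\le N$, the component of $J\Psi$ in
$\cH_m(O)\otimes\cH_{N-m}(\Omega')$ is
$\binom Nm^{1/2}j_{\{1,\dots,m\}}\Psi$, and the other components are zero.
By the symmetry or antisymmetry of $\Psi$, all sets $I$ of the same size
give the same integrals. Thus $J$ is an isometry. It maps the Dirichlet
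form domain into the Dirichlet form domain, and \eqref{eq:IMS} and
\eqref{eq:split} give the form inequality
\begin{align*}
T+U(X,\cdot)-W_\Lambda\ge
J^*\big[(T+\mathcal N)\otimes1+1\otimes(T+U)\big]J.
\end{align*}
By the min--max principle, the left side of \eqref{eq:one-set} is at most
$Z_M(\Omega')\Tr_{\cF(O)}e^{-\beta(T+\mathcal N)}$. Now \eqref{eq:one-set}
follows from \eqref{eq:ideal}, $|O|\le3^d\#\Lambda$, and $\beta\ge\beta_0$.

\emph{Step 2: averaging over $\Lambda$.} Let $\chi$ be given by
Lemma~\ref{lem:weight} with
\begin{align*}
\psi:=\varphi+\one_{\{-1,0,1\}^d}
\quad\text{and}\quad
\varepsilon:=\min\Big\{1,\frac A{4(\|\varphi\|_1+2)}\Big\}.
\end{align*}
For $r\in(0,1)$, the set $\Lambda_r:=\{\chi>r\}$ is finite and contains
$\Sigma$, and $\int_0^1\#\Lambda_r\dd r\le C_0\#\Sigma$. Let
$\chi^+(z):=\max_{v\in\{-1,0,1\}^d}\chi(z+v)$. Then
$\Lambda_r^+=\{\chi^+>r\}$, and hence
\begin{align}\label{eq:average}
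\int_0^1W_{\Lambda_r}\dd r
=A\sum_z\chi(z)n_z^p-(B+24)\sum_z\chi^+(z)n_z
-\sum_{z,z'}\varphi(z-z')\big[\chi^+(z)-\chi(z')\big]_+n_zn_{z'}.
\end{align}
Lemma~\ref{lem:weight}(iii) implies that $\chi^+\le(1+\varepsilon)\chi$ and
$\varphi*\chi\le(\|\varphi\|_1+1)\chi$. In particular,
\begin{align*}
\big[\chi^+(z)-\chi(z')\big]_+\le|\chi(z)-\chi(z')|+\varepsilon\chi(z).
\end{align*}
Using $n_zn_{z'}\le\frac12(n_z^2+n_{z'}^2)$ and
Lemma~\ref{lem:weight}(iii) once more, we see that the last sum in
\eqref{eq:average} is at most
\begin{align*}
\varepsilon\sum_z\chi(z)n_z^2+\varepsilon(\|\varphi\|_1+1)\sum_z\chi(z)n_z^2
\le\frac A4\sum_z\chi(z)n_z^p.
\end{align*}
Also $2(B+24)n\le\frac A4n^p+C$ for all $n\ge0$. Finally, H\"older's
inequality and Lemma~\ref{lem:weight}(ii) give
$G_\Sigma\le C\sum_z\chi(z)n_z^p$. Therefore, for a suitable $a>0$,
\begin{align}\label{eq:coercive}
\int_0^1W_{\Lambda_r}\dd r\ge\frac A2\sum_z\chi(z)n_z^p-C\#\Sigma
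\ge aG_\Sigma-C\#\Sigma.
\end{align}

Let $\tau$ be the Gibbs state of $T+U(X,\cdot)-aG_\Sigma(X,\cdot)$ at
inverse temperature $\beta$. By Lemma~\ref{lem:trace}(i) and
\eqref{eq:one-set},
\begin{align*}
\langle T+U(X,\cdot)-W_{\Lambda_r}\rangle_\tau-\beta^{-1}\cS(\tau)
\ge-\beta^{-1}\log Z_M(\Omega')-C\#\Lambda_r.
\end{align*}
The functions $W_{\Lambda_r}$ are bounded uniformly in $r$, so we may
integrate over $r\in(0,1)$. By \eqref{eq:coercive},
\begin{align*}
\langle T+U(X,\cdot)-aG_\Sigma(X,\cdot)\rangle_\tau-\beta^{-1}\cS(\tau)
\ge-\beta^{-1}\log Z_M(\Omega')-C\#\Sigma.
\end{align*}
The case of equality in Lemma~\ref{lem:trace}(i) now gives the proposition.
\end{proof}

Next, we let the frozen particles move, and we drop the assumption that $U$
is bounded. For $Y\in\R^{dk}$ and $t>0$, consider the harmonic oscillator
\begin{align*}
h_t:=-t\Delta_X+\frac{|X-Y|^2}{32t}
\end{align*}
on $L^2(\Omega^k)$, with Dirichlet conditions. Its spectrum on the whole
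space does not depend on $t$, which is why the following bound is uniform
as $t\to0$.

\begin{corollary}\label{cor:lower}
Let $1\le k\le M$, $\#\Sigma\le k$, and $\beta\in[\beta_0,\infty]$. Every
state $\sigma$ on $\mathcal K$ of finite energy satisfies
\begin{align*}
\langle h_t+T+U\rangle_\sigma-\beta^{-1}\cS(\sigma)
\ge F_\beta+a\langle G_\Sigma\rangle_\sigma-Ck.
\end{align*}
\end{corollary}

\begin{proof}
Assume first that $\beta<\infty$ and that $U$ is as in
Proposition~\ref{prop:frozen}. The operator $K:=T+U-aG_\Sigma$ on
$\mathcal K$ is the direct integral, over $X\in\Omega^k$, of the operators
$K_X:=T+U(X,\cdot)-aG_\Sigma(X,\cdot)$. We apply
Proposition~\ref{prop:frozen} to the set $\Sigma\cup\{z:n_z(X)>0\}$, which
has at most $2k$ elements. Since $G_\Sigma$ increases with $\Sigma$, we
obtain
\begin{align*}
\Tr e^{-\beta K_X}\le e^{C\beta k}Z_M(\Omega)\quad\text{for every }X\in\Omega^k.
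\end{align*}
Let $(\phi_i)$ be an orthonormal eigenbasis of $h_t$, with eigenvalues
$\epsilon_i$. Lemma~\ref{lem:trace}(ii) gives
\begin{align*}
\Tr_{\mathcal K}e^{-\beta(h_t+K)}
\le\sum_ie^{-\beta\epsilon_i}\int_{\Omega^k}|\phi_i(X)|^2\Tr e^{-\beta K_X}\dd X
\le e^{C\beta k}Z_M(\Omega)\Tr e^{-\beta h_t}.
\end{align*}
On the real line, the operator $-t\partial_x^2+x^2/(32t)$ has the
eigenvalues $(2n+1)/\sqrt{32}$, $n\ge0$. By domain monotonicity,
\begin{align*}
\Tr e^{-\beta h_t}\le\big[2\sinh(\beta/\sqrt{32})\big]^{-dk}
\le(3/\beta_0)^{dk}\le e^{C\beta k}.
\end{align*}
The claim now follows from Lemma~\ref{lem:trace}(i), which also shows that
$\cS(\sigma)<\infty$.

For general $U$, we apply this case to $U^\ell\le U$ and let
$\ell\to\infty$, using Lemma~\ref{lem:trunc}(i) and (ii). The case
$\beta=\infty$ follows by letting $\beta\to\infty$.
\end{proof}

\subsection{A Hardy-type inequality for the heat kernel}

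Fix $Y=(y_1,\dots,y_k)\in\R^{dk}$, and let
\begin{align*}
P_t(X):=(4\pi t)^{-dk/2}\exp\Big(-\frac{|X-Y|^2}{4t}\Big).
\end{align*}

\begin{lemma}\label{lem:hardy}
Let $t\in(0,1]$, let $\phi$ be a smooth real function on $\R^{dk}$, and let
$f:=(P_te^\phi)^{1/2}$. Then, as forms on $H^1_0(\Omega^k)$,
\begin{align*}
-\Delta_X-|\nabla\log f|^2\ge h_t-\frac12\partial_t\log P_t-\frac{dk}4
-\frac34|\nabla\phi|^2-\frac12|\Delta\phi|.
\end{align*}
\end{lemma}

\begin{proof}
We have $\nabla\log f=\mathbf p+\mathbf q$, where
$\mathbf p:=-\frac{X-Y}{4t}$ and $\mathbf q:=\frac12\nabla\phi$. Expanding
$\int|\nabla v-(\mathbf p-\mathbf q)v|^2\ge0$ and integrating by parts, we
obtain
\begin{align*}
-\Delta_X\ge\frac{dk}{4t}+\Div\mathbf q-|\mathbf p-\mathbf q|^2.
\end{align*}
We multiply this inequality by $1-t$ and subtract
$|\mathbf p+\mathbf q|^2$. By the parallelogram law,
\begin{align*}
-(1-t)\Delta_X-|\mathbf p+\mathbf q|^2
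\ge\Big(\frac{dk}{4t}-2|\mathbf p|^2\Big)-\frac{dk}4-|\Div\mathbf q|
-2|\mathbf q|^2+t|\mathbf p-\mathbf q|^2.
\end{align*}
The expression in parentheses equals $-\frac12\partial_t\log P_t$, and
\begin{align*}
t|\mathbf p-\mathbf q|^2\ge\frac t2|\mathbf p|^2-|\mathbf q|^2
=\frac{|X-Y|^2}{32t}-|\mathbf q|^2.
\end{align*}
Adding $-t\Delta_X$ to both sides proves the lemma.
\end{proof}

The function $\phi$ will produce the exponential factor in \eqref{eq:main}.
Let
\begin{align*}
m_s:=n_s(Y)\quad\text{and}\quad\Sigma:=\{s\in\Z^d:m_s>0\},
\end{align*}
so that $\#\Sigma\le k$. Fix $\zeta\in C_{\mathrm c}^\infty((-1,1)^d)$ with
$0\le\zeta\le1$ and $\zeta=1$ on $Q_0$. For $X\in\R^{dk}$ and
$\delta,t\in(0,1]$, define
\begin{align}\label{eq:ft}
\Theta(X):=\sum_{s\in\Sigma}\Big[1+\sum_{i=1}^k\zeta(x_i-s)\Big]^\alpha
\quad\text{and}\quad
f_t:=\big(P_t\,e^{(1-t)\delta\Theta}\big)^{1/2}.
\end{align}
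Let $b_t$ be the function in \eqref{eq:ub} that corresponds to $f_t$.

\begin{lemma}\label{lem:errors}
For every $X\in\R^{dk}$ and every configuration $\omega$, with $G_\Sigma$
and $b_t$ evaluated at $(X,\omega)$,
\begin{align}\label{eq:Theta}
\Theta(X)+|\nabla\Theta(X)|^2+|\Delta\Theta(X)|\le C(k+G_\Sigma)
\end{align}
and
\begin{align}\label{eq:logb}
\log b_t\le Ck\Big(\frac1\delta+\log\frac1t\Big)
+\sum_{s\in\Sigma}m_s\log m_s+C\delta G_\Sigma.
\end{align}
\end{lemma}

\begin{proof}
At most $e^{\sqrt d}L_s$ points of $X$ lie in $s+(-1,1)^d$, and each point
lies in at most $2^d$ such sets. Differentiating \eqref{eq:ft}, and using
the Cauchy--Schwarz inequality for the gradient, we therefore find that
\begin{align*}
\Theta+|\Delta\Theta|\le C\sum_{s\in\Sigma}(1+L_s)^\alpha
\quad\text{and}\quad
|\nabla\Theta|^2\le C\sum_{s\in\Sigma}(1+L_s)^{2\alpha-2}L_s.
\end{align*}
Since $\alpha\le2\alpha-1=p$, this gives \eqref{eq:Theta}.

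If $x\in Q_z$ and $y\in Q_s$, then
$\frac{|x-y|^2}{4t}\ge|x-y|-1\ge|z-s|-\sqrt d-1$. Hence, for $y\in Q_s$,
the sum of $(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$ over the points $x$ of
$(X,\omega)$ is at most $Ct^{-d/2}L_s$. The function $G_\Sigma$ is
symmetric, so \eqref{eq:Theta} bounds $\Theta$ at every $k$-tuple taken
from $(X,\omega)$. Using this bound, and then dropping the requirement
that the indices in \eqref{eq:ub} be distinct, we obtain
\begin{align*}
b_t\le e^{C\delta(k+G_\Sigma)}\big(Ct^{-d/2}\big)^k\prod_{s\in\Sigma}L_s^{m_s}.
\end{align*}
Finally,
$m_s\log L_s\le m_s\log m_s+L_s\le m_s\log m_s+\delta L_s^p+\delta^{-1}$.
This proves \eqref{eq:logb}.
\end{proof}

\subsection{The differential inequality and the proof of the main theorem}

We first prove the bound with the cutoff in place. This version is also
needed for Theorem~\ref{thm:canonical}.

\begin{proposition}\label{prop:cutoff}
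For every $M\in\N$, the bound \eqref{eq:main} holds for every equilibrium
state of $\mathbb H_M$ with $\beta\in[\beta_0,\infty]$. The constants $\xi$
and $c$ depend only on the parameters listed in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Write $\rho:=\rho^{(k)}$. We may assume that $k\le M$ and, by
Lemma~\ref{lem:trunc}(iii), that $0<\|\rho\|_\infty<\infty$. Let $Y$ be a
Lebesgue point of $\rho$ with $\rho(Y)>0$. For $t\in(0,1]$, let $f_t$ be as
in \eqref{eq:ft}, let $\sigma_t$ be the state tilted by $f_t$, and let
\begin{align*}
u(t):=\int_{\R^{dk}}P_t\,e^{(1-t)\delta\Theta}\rho.
\end{align*}
The function $u$ is smooth and positive. Since $\Theta$ is bounded and
continuous,
\begin{align}\label{eq:endpoints}
\lim_{t\to0}u(t)=e^{\delta\Theta(Y)}\rho(Y)
\quad\text{and}\quad u(1)\le\|\rho\|_\infty.
\end{align}
Moreover, \eqref{eq:marginals} gives
\begin{align}\label{eq:derivative}
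\frac{u'(t)}{u(t)}=\langle\partial_t\log P_t\rangle_{\sigma_t}
-\delta\langle\Theta\rangle_{\sigma_t}.
\end{align}

We estimate the quantity
\begin{align*}
I(t):=\big\langle-\Delta_X-|\nabla\log f_t|^2+T+U\big\rangle_{\sigma_t}
-\beta^{-1}\cS(\sigma_t)-F_\beta
\end{align*}
from both sides. By Proposition~\ref{prop:upper} and \eqref{eq:logb},
\begin{align}\label{eq:I-upper}
I(t)\le-\frac{\log u(t)}{\beta_0}+Ck\Big(\frac1\delta+\log\frac1t\Big)
+C\sum_{s\in\Sigma}m_s\log m_s+C_1\delta\langle G_\Sigma\rangle_{\sigma_t}.
\end{align}
For the lower bound we use Lemma~\ref{lem:hardy} with
$\phi=(1-t)\delta\Theta$, together with \eqref{eq:Theta} and
\eqref{eq:derivative}, and then Corollary~\ref{cor:lower}. This gives
\begin{align}\label{eq:I-lower}
I(t)&\ge\langle h_t+T+U\rangle_{\sigma_t}-\beta^{-1}\cS(\sigma_t)-F_\beta
-\frac{u'(t)}{2u(t)}-Ck-C_2\delta\langle G_\Sigma\rangle_{\sigma_t}\notag\\
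&\ge-\frac{u'(t)}{2u(t)}-Ck+(a-C_2\delta)\langle G_\Sigma\rangle_{\sigma_t}.
\end{align}
The constants $C_1$ and $C_2$ do not depend on $\delta$. We now fix
$\delta:=\min\{1,a/(C_1+C_2)\}$, so that the terms containing $G_\Sigma$
can be discarded. With $\kappa:=2/\beta_0$, the bounds \eqref{eq:I-upper}
and \eqref{eq:I-lower} yield
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\big[e^{-\kappa t}\log u(t)\big]
=e^{-\kappa t}\Big[\kappa\log u(t)-\frac{u'(t)}{u(t)}\Big]
\le Ck\Big(1+\log\frac1t\Big)+C\sum_{s\in\Sigma}m_s\log m_s.
\end{align*}
The right side is integrable over $(0,1)$. By \eqref{eq:endpoints},
\begin{align*}
\log\rho(Y)+\delta\Theta(Y)
\le e^{-\kappa}\log\|\rho\|_\infty+Ck+C_3\sum_{s\in\Sigma}m_s\log m_s.
\end{align*}
We have $\Theta(Y)\ge\sum_sm_s^\alpha$ and $\sum_sm_s=k$. Since $\alpha>1$,
we also have $C_3\,m\log m\le\frac\delta2m^\alpha+Cm$ for all $m\in\N$.
Hence
\begin{align}\label{eq:contraction}
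\log\rho(Y)+\frac\delta2\sum_{z\in\Z^d}n_z(Y)^\alpha
\le e^{-\kappa}\log\|\rho\|_\infty+C_4k
\end{align}
for almost every $Y$. Taking the essential supremum, and recalling that it
is finite, we find that
$\log\|\rho\|_\infty\le C_4k/(1-e^{-\kappa})$. Inserting this into
\eqref{eq:contraction} proves \eqref{eq:main} with $c=\delta/2$ and
$\log\xi=C_4/(1-e^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta<\infty$, and let $\rho_M^{(k)}$ be the correlation function of
the equilibrium state of $\mathbb H_M$. As $M\to\infty$, the number
$Z_M(\Omega)$ increases to $Z(\Omega)$, and $Z_M(\Omega)\rho^{(k)}_M$
increases to $Z(\Omega)\rho^{(k)}$. Thus \eqref{eq:main} follows from
Proposition~\ref{prop:cutoff}. If $\beta=\infty$, a ground state of
$\mathbb H$ with $N$ particles is a ground state of $\mathbb H_M$ for every
$M\ge N$, and the proposition applies directly. The last assertion follows
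from the Cauchy--Schwarz inequality
$|\gamma^{(k)}(X,Y)|^2\le\rho^{(k)}(X)\rho^{(k)}(Y)$.
\end{proof}

\section{Expanding clusters and the sharp exponent}\label{sec:sharp}

This section is devoted to Theorem~\ref{thm:sharp}. Here the chemical
potential is written explicitly again, and constants may depend on $d$,
$w$, $\beta$, and $\mu$. For a bounded open set $O$, let $k_N^O(X,Y)$ be
the kernel of $e^{-\beta(-\Delta+U)}$ on the full space $L^2(O^N)$, with
Dirichlet conditions. By the Feynman--Kac formula, it is nonnegative and
increases with $O$. We first estimate this kernel for a single cluster.

\begin{lemma}\label{lem:cluster}
For $m\ge2$, let
\begin{align*}
R_m:=2+\sqrt d\,\Big(1+\frac{\beta\sqrt m}2\Big)^{\frac2{d+2}}
\quad\text{and}\quad
J_m:=\int_0^{\beta\sqrt m/2}(1+\tau)^{-\frac{2d}{d+2}}\dd\tau.
\end{align*}
Then, with $O:=B(0,R_m)$,
\begin{align*}
\int_{Q_0^m}k_m^O(X,X)\dd X\ge\exp\big(-Cm-Cm^{3/2}J_m\big).
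\end{align*}
\end{lemma}

\begin{proof}
Let $\mathbf b=(b_1,\dots,b_m)$ consist of independent Brownian bridges
from $0$ to $0$ on $[0,\beta]$, for the generator $\Delta$. Then
\begin{align*}
k_m^O(X,X)=(4\pi\beta)^{-dm/2}\,\mathbb E\Big[
\one_{\{X+\mathbf b\text{ stays in }O^m\}}
\exp\Big(-\int_0^\beta U(X+\mathbf b(s))\dd s\Big)\Big].
\end{align*}
Consider the dilation factor
\begin{align*}
r(s):=\big(1+\sqrt m\min\{s,\beta-s\}\big)^{\frac2{d+2}}.
\end{align*}
It satisfies $r(0)=r(\beta)=1$, $(r')^2\le mr^{-d}$, and
$\int_0^\beta r^{-d}\dd s=2m^{-1/2}J_m$. We shift $\mathbf b$ by $(r-1)X$
with the Cameron--Martin formula. We then restrict the expectation to the
event $E:=\{|b_i(s)|\le1\text{ for all }i\text{ and }s\}$, which has
probability at least $e^{-Cm}$. On $E$, the path $rX+\mathbf b$ stays in
$O^m$ for every $X\in Q_0^m$. Therefore
$k^O_m(X,X)\ge e^{-Cm}\,\mathbb E[e^{-V}\mid E]$, where
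\begin{align*}
V:=\frac12\int_0^\beta r'X\cdot\mathrm d\mathbf b
+\frac{|X|^2}4\int_0^\beta(r')^2\dd s
+\int_0^\beta U(rX+\mathbf b)\dd s.
\end{align*}

We average $V$ over $X\in Q_0^m$ and over $\mathbf b$ conditioned on $E$.
The first term has mean zero, because $E$ is invariant under
$\mathbf b\mapsto-\mathbf b$. The second term is at most
$Cm^2\int_0^\beta r^{-d}\dd s$. The mean of the third term obeys the same
bound, because $\int_{Q_0}|w(rx+y)|\dd x\le r^{-d}\|w\|_{L^1}$ for every
$y\in\R^d$. Thus the mean of $V$ is at most $Cm^{3/2}J_m$, and Jensen's
inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A bounded potential with compact support is lower regular. The upper bound
follows from Theorem~\ref{thm:main} and
\begin{align}\label{eq:tail}
m!\,\mathbb P_\Omega(n_0=m)\le\int_{Q_0^m}\rho^{(m)}.
\end{align}

For the lower bound, note that $R_m\le Cm^{1/(d+2)}$, and assume that
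$\Omega\supset O:=B(0,R_m)$. For bosons,
\begin{align}\label{eq:ginibre}
Z(\Omega)\,\mathbb P_\Omega(n_0=m)
=\sum_{N\ge m}\frac{e^{\beta\mu N}}{N!}\sum_{\pi}
\int_{\Omega^N}\one_{\{n_0(X)=m\}}\,k_N^\Omega(X,\pi X)\dd X,
\end{align}
where $\pi$ runs over the permutations of the $N$ points; see
\cite{Ginibre71}. Every term is nonnegative and increases with $\Omega$.

Let $w$ vanish outside $B(0,r_0)$, let $\Sigma$ be the set of those $z$ for
which $Q_z$ meets $B(0,R_m+r_0+1)$, and let
$\Omega':=\Omega\setminus\overline{Q_\Sigma}$. Particles in $O$ do not
interact with particles in $\Omega'$. Hence the Gibbs operator of
$O\cup\Omega'$ is a tensor product on
$\cF(O\cup\Omega')\cong\cF(O)\otimes\cF(\Omega')$. Replacing $\Omega$ by
$O\cup\Omega'$ in \eqref{eq:ginibre}, we obtain
\begin{align*}
Z(\Omega)\,\mathbb P_\Omega(n_0=m)\ge Z(\Omega')\,Z(O)\,\mathbb P_O(n_0=m)
\ge Z(\Omega')\,\frac{e^{\beta\mu m}}{m!}\int_{Q_0^m}k^O_m(X,X)\dd X.
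\end{align*}
Proposition~\ref{prop:frozen}, with $k=0$ and $M\to\infty$, gives
$Z(\Omega)\le e^{C\#\Sigma}Z(\Omega')$, and $\#\Sigma\le Cm$. Together with
Lemma~\ref{lem:cluster}, this shows that
\begin{align*}
\mathbb P_\Omega(n_0=m)\ge\exp\big(-Cm-m\log m-Cm^{3/2}J_m\big).
\end{align*}
Finally, $J_m\le C$ if $d\ge3$, and $J_m\le C\log m$ if $d=2$. This proves
the lower bound. By \eqref{eq:tail}, it excludes \eqref{eq:main} for every
$\alpha>\frac32$.
\end{proof}

\section{Canonical states, local fluctuations, and infinite volume}
\label{sec:consequences}

We now turn to the applications. Subsection~\ref{sec:canonical} treats a
fixed number of particles. Subsection~\ref{sec:local} concerns local
particle numbers and condensates, and Subsection~\ref{sec:limit} concerns
the thermodynamic limit.

\subsection{Canonical Gibbs states and ground states}\label{sec:canonical}

To pass to a fixed particle number, we need to bound the cost of adding one
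particle.

\begin{lemma}\label{lem:insert}
Under the assumptions of Theorem~\ref{thm:canonical}, let
$\beta\in[\beta_0,\infty)$ and $F(n):=-\beta^{-1}\log\Tr e^{-\beta H_n}$.
There exists $\mu_0$, depending only on $d$, $w$, $r$, and $\beta_0$, such
that $F(n+1)\le F(n)+\mu_0$ for $0\le n<N$.
\end{lemma}

\begin{proof}
We have $F(0)=0$, so by induction we may assume that $F(n)<\infty$. Let
$\Gamma_n$ be the Gibbs state of $H_n$, and let $\varrho$ be its
one-particle density. Fix $g\in C^\infty_{\mathrm c}(B(0,r))$ with
$\|g\|_{L^2}=1$, and let $w_r:=w_+\one_{\{|x|\ge r\}}$. The functions
\begin{align*}
V_1(y):=\int_{B(y,3r)}\varrho
\quad\text{and}\quad
V_2(y):=\iint|g(x-y)|^2\,w_r(x-x')\,\varrho(x')\dd x\dd x'
\end{align*}
have the integrals $n|B(0,3r)|$ and $n\|w_r\|_{L^1}$. By
\eqref{eq:density} and Markov's inequality, there exists $y\in\Omega_r$
such that
\begin{align*}
V_1(y)\le\frac12\quad\text{and}\quad V_2(y)\le\frac{\|w_r\|_{L^1}}{|B(0,3r)|}.
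\end{align*}

We first open a hole at $y$. Let $\eta(x):=\min\{1,(|x-y|/r-2)_+\}$,
$f:=\eta^{\otimes n}$, and $u:=\Tr(f^2\Gamma_n)$. Then
$u\ge1-V_1(y)\ge\frac12$ and $\Tr(|\nabla f|^2\Gamma_n)\le r^{-2}V_1(y)$.
We apply Lemmas~\ref{lem:tilt} and~\ref{lem:agmon} with
$\cA=u^{-1/2}f$, for which $\cB\le2$. The state
$\sigma:=u^{-1}f\Gamma_nf$ thus satisfies
\begin{align*}
\langle H_n\rangle_\sigma-\beta^{-1}\cS(\sigma)
\le F(n)+r^{-2}+\beta_0^{-1}\log2.
\end{align*}
Its density is at most $2\varrho$ and vanishes on $B(y,2r)$.

We now put a particle into the hole. Let $\Pi$ be the projection onto
$\cH_{n+1}(\Omega)$, and let $\Psi\in\cH_n(\Omega)$ vanish whenever a
particle lies in $B(y,2r)$. Then
$\mathcal V\Psi:=\sqrt{n+1}\,\Pi[g(\cdot-y)\otimes\Psi]$ is a sum of $n+1$
terms with disjoint supports. Hence it has the same norm and the same
energy as $g(\cdot-y)\otimes\Psi$. The state
$\sigma':=\mathcal V\sigma\mathcal V^*$ therefore satisfies
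$\cS(\sigma')=\cS(\sigma)$ and
\begin{align*}
\langle H_{n+1}\rangle_{\sigma'}
\le\langle H_n\rangle_\sigma+\|\nabla g\|_{L^2}^2+2V_2(y).
\end{align*}
The lemma follows from Lemma~\ref{lem:trace}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Let $\mu:=\mu_0+1$ and $M:=N$. By Lemma~\ref{lem:insert},
\begin{align}\label{eq:sectors}
F(n)-\mu n\ge F(N)-\mu N+(N-n)\quad\text{for }0\le n\le N.
\end{align}
Hence the sector with $N$ particles has probability at least
$1-e^{-\beta_0}$ in the equilibrium state of $\mathbb H_M$. The canonical
correlation functions are therefore at most $(1-e^{-\beta_0})^{-1}$ times
those bounded in Proposition~\ref{prop:cutoff}. Letting $\beta\to\infty$ in
\eqref{eq:sectors}, we also see that every ground state of $H_N$ is a
ground state of $\mathbb H_M$. So Proposition~\ref{prop:cutoff} applies to
it as well.
\end{proof}

\subsection{Local particle numbers and condensate wave functions}
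\label{sec:local}

\begin{corollary}\label{cor:local}
Consider any of the states in Theorem~\ref{thm:main} or
Theorem~\ref{thm:canonical}.
\begin{itemize}
\item[\rm(i)] For every finite $\Sigma\subset\Z^d$, we have
$\mathbb E_\Omega\exp(c\sum_{z\in\Sigma}n_z^\alpha)\le e^{\xi\#\Sigma}$.
\item[\rm(ii)] For every Borel set $D$ and every $s\ge0$, the number
$\mathcal N_D$ of particles in $D$ satisfies
$\mathbb E_\Omega e^{s\mathcal N_D}\le\exp(\xi|D|(e^s-1))$.
\item[\rm(iii)] If $\phi$ is a normalized eigenfunction of $\gamma^{(1)}$
with eigenvalue $N_0>0$, then $\|\phi\|_\infty^2\le\xi/N_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $(m_z)_{z\in\Sigma}$ be nonnegative integers with sum $k$. The integral
of $\rho^{(k)}$ over $\prod_zQ_z^{m_z}$ is the expectation of
$\prod_zn_z(n_z-1)\cdots(n_z-m_z+1)$. Hence \eqref{eq:main} gives
\begin{align*}
\mathbb P_\Omega(n_z=m_z\text{ for all }z\in\Sigma)
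\le\prod_{z\in\Sigma}\frac{\xi^{m_z}}{m_z!}\,e^{-cm_z^\alpha},
\end{align*}
and (i) follows by summation. For (ii), we insert $\rho^{(k)}\le\xi^k$ into
\begin{align*}
\mathbb E_\Omega e^{s\mathcal N_D}
=1+\sum_{k\ge1}\frac{(e^s-1)^k}{k!}\int_{D^k}\rho^{(k)}.
\end{align*}
For (iii), the operator inequality
$N_0|\phi\rangle\langle\phi|\le\gamma^{(1)}$ implies that
$N_0|\phi|^2\le\rho^{(1)}\le\xi$ almost everywhere.
\end{proof}

The right side in (ii) is the value for a Poisson process of intensity
$\xi$, and the set $D$ may be arbitrarily small or irregular. By (iii), a
condensate whose occupation is proportional to the volume has a wave
function of size at most a constant times $|\Omega|^{-1/2}$. This holds in
every container and in every nonnegative external potential.

\subsection{Reduced density matrices in infinite volume}\label{sec:limit}

For bosons, let $W(g):=\exp[a^*(g)-a(g)]$ be the Weyl operator on
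$\cF(\R^d)$, where $a^*(g)$ and $a(g)$ are the creation and annihilation
operators.

\begin{corollary}\label{cor:limit}
Fix $U$, $\mu$, and $\beta_0$ as in Theorem~\ref{thm:main}. Let $\Gamma_i$
be equilibrium states for bounded open sets $\Omega_i$ and inverse
temperatures $\beta_i\in[\beta_0,\infty]$. Along a subsequence, for every
$k$, the kernels $\gamma_i^{(k)}$ converge in the weak-$*$ topology of
$L^\infty(\R^{2dk})$ to a kernel $\gamma_\infty^{(k)}$ with
$|\gamma_\infty^{(k)}|\le\xi^k$. For bosons, along the same subsequence and
for every $g\in L^1(\R^d)\cap L^2(\R^d)$,
\begin{align}\label{eq:weyl}
\lim_{i\to\infty}\Tr[W(g)\Gamma_i]
=e^{-\|g\|_{L^2}^2/2}\Big[1+\sum_{k\ge1}\frac{(-1)^k}{(k!)^2}
\big\langle g^{\otimes k},\gamma_\infty^{(k)}g^{\otimes k}\big\rangle\Big].
\end{align}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}, the
Banach--Alaoglu theorem, and a diagonal argument. Since $\Gamma_i$ commutes
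with $\mathcal N$, normal ordering expresses $\Tr[W(g)\Gamma_i]$ as the
right side of \eqref{eq:weyl} with $\gamma_i^{(k)}$ in place of
$\gamma_\infty^{(k)}$. The $k$th term is bounded by
$(\xi\|g\|_{L^1}^2)^k/(k!)^2$, uniformly in $i$. This justifies both the
expansion and the passage to the limit.
\end{proof}

Thus, at every activity and down to zero temperature, the limiting Bose
state is determined by its reduced density matrices through an absolutely
convergent series. The limit may depend on the subsequence, since phase
transitions are not excluded.

\begin{thebibliography}{99}

\bibitem{Agmon}
S. Agmon,
Lectures on Exponential Decay of Solutions of Second-Order Elliptic
Equations, Mathematical Notes 29, Princeton University Press, Princeton,
NJ, 1982.

\bibitem{Araki}
H. Araki,
On an inequality of Lieb and Thirring,
Lett. Math. Phys. 19 (1990), 167--170.

\bibitem{BDM}
G. Bellot, D. Dereudre and M. Ma\"ida,
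DLR equations for the superstable Bose gas at any temperature and activity,
arXiv:2410.10225.

\bibitem{BR}
O. Bratteli and D. W. Robinson,
Operator Algebras and Quantum Statistical Mechanics 2,
second edition, Springer, Berlin, 1997.

\bibitem{DG}
J. Derezi\'nski and C. G\'erard,
Asymptotic completeness in quantum field theory. Massive Pauli--Fierz
Hamiltonians,
Rev. Math. Phys. 11 (1999), 383--450.

\bibitem{DLL}
A. Deuchert, J. Lampart and M. Lemm,
Dynamics and equilibrium states of infinite systems of lattice bosons,
arXiv:2505.13170.

\bibitem{ENP}
R. Esposito, F. Nicol\`o and M. Pulvirenti,
Superstable interactions in quantum statistical mechanics:
Maxwell--Boltzmann statistics,
Ann. Inst. H. Poincar\'e Sect. A 36 (1982), 127--158.

\bibitem{FD}
J. Fritz and R. L. Dobrushin,
Non-equilibrium dynamics of two-dimensional infinite particle systems with
a singular interaction,
Comm. Math. Phys. 57 (1977), 67--81.

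\bibitem{FKSS}
J. Fr\"ohlich, A. Knowles, B. Schlein and V. Sohinger,
Interacting loop ensembles and Bose gases,
arXiv:2012.05110.

\bibitem{FP}
J. Fr\"ohlich and Y. M. Park,
Correlation inequalities and the thermodynamic limit for classical and
quantum continuous systems. II. Bose--Einstein and Fermi--Dirac statistics,
J. Stat. Phys. 23 (1980), 701--753.

\bibitem{GSS}
S. Garouniatis, G. Saksida and V. Sohinger,
The large-mass limit of interacting quantum gases in the continuum,
arXiv:2604.23020.

\bibitem{Ginibre65}
J. Ginibre,
Reduced density matrices of quantum gases. I. Limit of infinite volume,
J. Math. Phys. 6 (1965), 238--251.

\bibitem{Ginibre71}
J. Ginibre,
Some applications of functional integration in statistical mechanics,
in: Statistical Mechanics and Quantum Field Theory (Les Houches, 1970),
pp. 327--427, Gordon and Breach, New York, 1971.

\bibitem{HP}
F. Hiai and D. Petz,
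The Golden--Thompson trace inequality is complemented,
Linear Algebra Appl. 181 (1993), 153--185.

\bibitem{HO}
M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof,
``Schr\"odinger inequalities'' and asymptotic behavior of the electron
density of atoms and molecules,
Phys. Rev. A 16 (1977), 1782--1785.

\bibitem{Lewin}
M. Lewin,
Geometric methods for nonlinear many-body quantum systems,
J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{LT}
E. H. Lieb and W. E. Thirring,
Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities,
in: Studies in Mathematical Physics, pp. 269--303,
Princeton University Press, Princeton, NJ, 1976.

\bibitem{Park84}
Y. M. Park,
Bounds on exponentials of local number operators in quantum statistical
mechanics,
Comm. Math. Phys. 94 (1984), 1--33.

\bibitem{Park85}
Y. M. Park,
Quantum statistical mechanics for superstable interactions: Bose--Einstein
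statistics,
J. Stat. Phys. 40 (1985), 259--302.

\bibitem{RdF}
J. L. Rubio de Francia,
Factorization theory and $A_p$ weights,
Amer. J. Math. 106 (1984), 533--547.

\bibitem{Ruelle}
D. Ruelle,
Superstable interactions in classical statistical mechanics,
Comm. Math. Phys. 18 (1970), 127--159.

\bibitem{SimonForms}
B. Simon,
A canonical decomposition for quadratic forms with applications to monotone
convergence theorems,
J. Funct. Anal. 28 (1978), 377--385.

\bibitem{SimonTrace}
B. Simon,
Trace Ideals and Their Applications, second edition,
Mathematical Surveys and Monographs 120,
American Mathematical Society, Providence, RI, 2005.

\bibitem{Wehrl}
A. Wehrl,
General properties of entropy,
Rev. Mod. Phys. 50 (1978), 221--260.

\end{thebibliography}

\end{document}
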